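# A short proof of the Bruinier–Funke adjointness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruinier and Funke proved that the regularized Borcherds lift for $\mathrm O(p,q)$ is adjoint to the Kudla–Millson lift. We give a short proof, for every signature and level, that uses none of their lemmas and none of the theorems of Kudla and Millson. The two theta kernels are components of one form $\alpha_1\cdots\alpha_q\varphi_0$, where $\varphi_0$ is a Gaussian and the $\alpha_\mu$ are anticommuting first-order operators. This form is closed because $\alpha_\mu^2=0$. Gaussian estimates and Stokes' theorem do the rest.

## 1. Introduction

### Known proofs

The main result of [BF] is Theorems 1.2 and 1.4 there, stated precisely as Theorems 6.1–6.3. We use the numbering of the March 2003 version. The proof applies Stokes' theorem on a truncated fundamental domain. That step is short, and the work lies in four inputs.

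1. The identities $d\varphi_{KM}=0$ and $\mathsf L\varphi_{KM}=d\psi_{KM}$ of Kudla and Millson [KM1, KM2], and a $dd^c$ version for $q=2$. They are obtained in the Fock model of the Weil representation.
2. Convergence and differentiability of the regularized integral. This uses bounds $O(e^{C\sqrt m})$ for Fourier coefficients and a term-by-term evaluation with incomplete gamma functions.
3. The Kudla–Millson theorem [KM2] on the holomorphy and Fourier expansion of their lift.
4. Serre duality, for the non-degeneracy of the pairing between modular forms and weak Maass forms.

Funke and Hofmann [FH] follow the same plan for unitary groups. For $q=2$, Bruinier [Bru] proves a version over totally real fields by unfolding and spectral continuation, quoting input 1. Ehlen and Sankaran [ES] refine the case $q=2$ to a statement about Green functions.

The most conceptual known route to input 1 is the transgression formula for the Mathai–Quillen Thom form [MQ]. It needs a connection, its curvature, the Bianchi identity and a Berezin integral. It also needs a separate theorem identifying the result with $\varphi_{KM}$, due to Garcia [Gar] in the Hermitian case and Branchereau [Bra] in general.

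### What is new

The theorem and the Stokes step are due to Bruinier and Funke. Our contribution is to replace each of the four inputs by a short direct argument.

1. Lemma 1 derives both Kudla–Millson identities from the defining formulas, using only $\alpha_\mu^2=0$ and the symmetry of a Hessian. To my knowledge this argument is new. The device of reading off a transgression from a closed form with a scaling parameter comes from [MQ].
2. Lemma 2 uses only the finitely many coefficients of the principal part. Since Stokes' formula is exact at finite height, this one estimate justifies the passage to the limit.
3. The holomorphy and constant term of the Kudla–Millson lift follow in a few lines from the same two lemmas. Special cycles and the Thom lemma play no role.
4. One explicit Cauchy integral replaces Serre duality.

The proof of the adjointness theorem is §§3–4, and non-degeneracy is proved in §5. In §6 we show that the same formula also gives the current equations of [BF, §7].

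The one fact about theta series that we quote is their transformation law, which is needed to define the lifts. It is stated in the Appendix, where we also check our normalizations against [BF]. We also use Poincaré duality and Gaffney's form of Stokes' theorem [Gaf]: on a complete oriented Riemannian $n$-manifold, $\int d\omega=0$ if the $(n-1)$-form $\omega$ and $d\omega$ are both integrable.

## 2. Definitions and statement

Let $L$ be an even lattice of signature $(p,q)$, with $p,q\ge1$ and $p+q\ge3$, and let $L'$ be its dual. Put
$$V=L\otimes\mathbb R,\qquad Q(x)=\tfrac12(x,x),\qquad \kappa=\tfrac{p+q}2,\qquad k=2-\kappa .$$
Let $D$ be the space of negative $q$-planes $z\subset V$, and let $G=\mathrm{SO}_0(V)$. Let $\Gamma\subset G$ be a torsion-free congruence subgroup of $\mathrm O(L)$ acting trivially on $L'/L$. Then $X=\Gamma\backslash D$ is complete, oriented and of finite volume.

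Let $r$ be the distance in $X$ from a base point. A form has *moderate growth* if it is $O(e^{Nr})$ for some $N$. It is *rapidly decreasing* if it is $O(e^{-Nr})$ for all $N$.

### Modular forms

Write $\tau=u+iv$, $e(t)=e^{2\pi it}$, $d\mu=du\,dv/v^2$ and $\mathsf L=-2iv^2\partial_{\bar\tau}$. Let $\mathcal F$ be the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$, and let $\mathcal F_T$ be its part with $v\le T$.

Let $\rho$ be the unitary Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[L'/L]$. This space has the standard basis $\mathfrak e_x$ and the standard bilinear product, written with a dot. Let $M_\kappa\supset S_\kappa$ be the holomorphic modular forms and the cusp forms of weight $\kappa$ for $\rho$. The Petersson product is $(F,g)=\int_{\mathcal F}F\cdot\bar g\,v^\kappa d\mu$.

The space $H_k^+$ consists of the smooth $f$ of weight $k$ for $\bar\rho$ such that $f=O(e^{Cv})$ as $v\to\infty$ and
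$$\xi f:=v^{-\kappa}\,\overline{\mathsf Lf}\in S_\kappa .$$
(Holomorphy of $\xi f$ is the equation $\Delta_kf=0$.) For such $f$ there are $M$ and $\varepsilon>0$ with
$$f=\sum_{-M\le m\le0}a(m)e(m\tau)+O(e^{-\varepsilon v}),\tag{1}$$
where the sum is finite. To see this, consider $\int_0^\infty\overline{\xi f(\tau+2it)}\,(v+t)^{-k}dt$. It decays exponentially, and $\partial_{\bar\tau}=\frac i2\partial_t$ on its integrand. Adding it to $f$ therefore gives a periodic holomorphic function of at most exponential growth.

For $g=\sum c(m)e(m\tau)\in M_\kappa$ put
$$\{g,f\}=(g,\xi f),\qquad \{g,f\}'=\sum_{m<0}a(m)\cdot c(-m).$$
Let $M_k^!=\ker\xi$. Let $M_k^{!!}\subset M_k^!$ consist of the $f$ with $a(0)\cdot c(0)=0$ for every $g\in M_\kappa$.

For $x\in L'$ put $a_x=a(-Q(x))\cdot\mathfrak e_x$ if $0\le Q(x)\le M$, and $a_x=0$ otherwise. Thus $a_0$ is the coefficient $a^+(0,0)$ of [BF]. Let $D_x=\{z: z\perp x\}$, and let $|Z(f)|$ be the union of the $D_x$ with $x\ne0$ and $a_x\ne0$.

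### The kernels

Fix a smooth section $D\to G$. It gives moving orthogonal frames $b_1,\dots,b_p$ of $z^\perp$ and $n_1,\dots,n_q$ of $z$, with $(b_j,b_j)=1$ and $(n_\mu,n_\mu)=-1$. Put
$$y_j=(x,b_j),\qquad s_\mu=(x,n_\mu),\qquad \omega_{j\mu}=(b_j,dn_\mu).$$
The majorant at $z$ is $\|x\|_z^2=|y|^2+|s|^2=2Q(x)+2|s|^2$. Define
$$\varphi_0=e^{-2\pi|s|^2},\qquad \beta_\mu=\sum_j\omega_{j\mu}\wedge\Big(y_j-\frac1{4\pi}\frac\partial{\partial y_j}\Big),$$
$$\varphi=2^{q/2}\beta_1\cdots\beta_q\varphi_0,\qquad
\psi=2^{q/2-1}\sum_\mu(-1)^{\mu-1}s_\mu\,\beta_1\cdots\widehat{\beta_\mu}\cdots\beta_q\varphi_0 .\tag{2}$$
These are the forms $\varphi_0,\varphi_{KM},\psi_{KM}$ of [BF], each multiplied by $e^{2\pi Q(x)}$. The $\beta_\mu$ anticommute, so rotating the frames does not change (2). Hence the three forms are invariant under the action of $G$ on $(x,z)$.

We have $\varphi_0(0)=1$ and $\psi(0)=0$. The form $\varphi(0)=e_q$ is the Euler form, which is zero for odd $q$. For $q=2$, the forms $\omega_{j1}+i\omega_{j2}$ have type $(1,0)$, the Kähler form is $\Omega=-e_2$, and $d^c=(\partial-\bar\partial)/4\pi i$.

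For $\chi\in\{\varphi_0,\varphi,\psi\}$ put
$$\theta_\chi(\tau)=\sum_{x\in L'}\chi(\sqrt v\,x)\,e(Q(x)\tau)\,\mathfrak e_x .$$
This is a vector of differential forms on $X$. With respect to $\rho$, the series $\theta_\varphi$ has weight $\kappa$ and $v\theta_\psi$ has weight $-k$. For $q=2$, $v\theta_{\varphi_0}$ also has weight $-k$. The two lifts are
$$\Lambda_{KM}(\eta)=\int_X\eta\wedge\theta_\varphi,\qquad
\Phi(f,\chi)=\operatorname*{CT}_{t=0}\ \lim_{T\to\infty}\int_{\mathcal F_T}f\cdot\theta_\chi\,v^{1-t}\,d\mu .$$
In the second, $\chi=\psi$, or $q=2$ and $\chi=\varphi_0$. The symbol CT means the constant term of the meromorphic continuation from $\operatorname{Re}t\gg0$.

### The theorem

**Theorem A** (Bruinier–Funke). *For $f\in H_k^+$, the form*
$$\Lambda_B(f):=(\theta_\varphi,\xi f)-a_0e_q$$
*is smooth, closed and of moderate growth on $X$. Moreover:*

**(a)** *Outside $|Z(f)|$, the lift $\Phi(f,\psi)$ is smooth and $-d\Phi(f,\psi)=\Lambda_B(f)$.*

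**(b)** *If $q=2$, then outside $|Z(f)|$ the lift $\Phi(f,\varphi_0)$ is smooth and*
$$dd^c\Phi(f,\varphi_0)=\Lambda_B(f)=(\theta_\varphi,\xi f)+a_0\Omega .$$

**(c)** *If $\eta$ is a closed, rapidly decreasing $(p-1)q$-form, then $\Lambda_{KM}(\eta)\in M_\kappa$ and*
$$\int_X\eta\wedge\Lambda_B(f)=\{\Lambda_{KM}(\eta),f\}-a_0\int_X\eta\wedge e_q=\{\Lambda_{KM}(\eta),f\}' .$$

**(d)** *The lifts induce adjoint maps*
$$H_c^{(p-1)q}(X)\to M_\kappa,\qquad H_k^+/M_k^{!!}\to H^q(X).$$
*Modulo $\mathbb Ce_q$, the form $\Lambda_B(f)$ depends only on the class of $f$ in $H_k^+/M_k^!$.*

## 3. Two lemmas

**Lemma 1.** *We have $d\theta_\varphi=0$ and $\mathsf L\theta_\varphi=d(v\theta_\psi)$. If $q=2$, then $\theta_\psi=-d^c\theta_{\varphi_0}$.*

*Proof.* We work with forms on $V\times D$, whose exterior derivative we write as $\mathbf d$. For $w\in V$, let $\partial_w$ differentiate coefficients in the direction $w$, and put
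$$A(w)=(x,w)-\tfrac1{4\pi}\partial_w .$$
These operators commute with each other, because the bilinear form is symmetric. Define
$$\alpha_\mu=(\mathbf dx,n_\mu)+A(dn_\mu)=\mathbf ds_\mu-\tfrac1{4\pi}\partial_{dn_\mu}.$$
Here 1-forms act by left multiplication. If $n_\mu=\sum_l n_{\mu l}w_l$ in a constant basis of $V$, then $A(dn_\mu)$ means $\sum_l dn_{\mu l}\wedge A(w_l)$, and likewise for $\partial_{dn_\mu}$.

In the first expression for $\alpha_\mu$, each term is a 1-form with coefficients independent of $x$, times one of the commuting operators $1,A(w_l)$. In the second, each term is an exact 1-form times an operator commuting with $\mathbf d$. Hence
$$\alpha_\mu\alpha_\nu=-\alpha_\nu\alpha_\mu,\qquad \mathbf d\,\alpha_\mu=-\alpha_\mu\,\mathbf d .$$
The matrix $(dn_\mu,n_\nu)$ is antisymmetric, since $(n_\mu,n_\nu)$ is constant. So the chain rule gives
$$\sum_\mu\alpha_\mu\frac{\partial\varphi_0}{\partial s_\mu}
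=\mathbf d\varphi_0-\frac1{4\pi}\sum_{\mu,\nu}(dn_\mu,n_\nu)\frac{\partial^2\varphi_0}{\partial s_\mu\partial s_\nu}
=\mathbf d\varphi_0 .$$
Since $\alpha_\mu^2=0$, the form $U=2^{q/2}\alpha_1\cdots\alpha_q\varphi_0$ is closed:
$$\mathbf dU=(-1)^q2^{q/2}\sum_\mu\alpha_1\cdots\alpha_q\,\alpha_\mu\frac{\partial\varphi_0}{\partial s_\mu}=0 .$$

We now compare $U$ with (2). The $\alpha_\mu$ do not differentiate in $z$, so we may work at a fixed $z$. From
$$dn_\mu=\sum_j\omega_{j\mu}b_j-\sum_\nu(dn_\mu,n_\nu)\,n_\nu\tag{3}$$
we get $A(dn_\mu)=\beta_\mu-\sum_\nu(dn_\mu,n_\nu)A(n_\nu)$. Any factor $A(n_\nu)$ can be commuted to the right, and $A(n_\nu)\varphi_0=0$. Thus
$$U=2^{q/2}\big((\mathbf dx,n_1)+\beta_1\big)\cdots\big((\mathbf dx,n_q)+\beta_q\big)\varphi_0 .$$

Fix $x$ and pull back along $(v,z)\mapsto(\sqrt v\,x,z)$. Then $(\mathbf dx,n_\mu)$ becomes $s_\mu(\sqrt v\,x)\,dv/2v$. By (2), $U$ becomes
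$$\varphi(\sqrt v\,x)+\frac{dv}v\wedge\psi(\sqrt v\,x).$$
This form is closed, which says exactly that
$$d\varphi=0,\qquad v\,\partial_v\,\varphi(\sqrt v\,x)=d\psi(\sqrt v\,x).$$
The operator $\mathsf L$ kills $e(Q(x)\tau)$ and acts as $v^2\partial_v$ on functions of $v$. Summing over $x$ gives the first two claims.

Finally, (3) and antisymmetry give $d\varphi_0=-4\pi\sum_\mu s_\mu\beta_\mu\varphi_0$. For $q=2$, one passes from $d$ to $4\pi d^c$ on functions by substituting $\omega_{j1}\mapsto\omega_{j2}$ and $\omega_{j2}\mapsto-\omega_{j1}$. So $d^c\varphi_0=-(s_1\beta_2-s_2\beta_1)\varphi_0=-\psi$. ∎

Let $\nabla$ be the covariant derivative on $D$, and put
$$I_\chi(v)=\int_0^1(f\cdot\theta_\chi)(u+iv)\,du .$$

**Lemma 2.** *Let $\chi\in\{\varphi_0,\varphi,\psi\}$.*

*(i) There is an $N$ such that every $\nabla^\ell\theta_\chi$ is $O(e^{Nr})$, uniformly for $v\ge\frac12$. The same bound holds for $\theta_\chi$ and all its derivatives in $(\tau,z)$, locally uniformly in $\tau$. Also $\theta_\chi\to\chi(0)\mathfrak e_0$ pointwise as $v\to\infty$.*

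*(ii) The set $|Z(f)|$ is closed. On compact sets disjoint from it, $I_\chi(v)-a_0\chi(0)$ and all its $z$-derivatives decay exponentially as $v\to\infty$.*

*Proof.* (i) At each $z$, the tensor $\nabla^\ell\chi$ is a polynomial in $x$ times $\varphi_0$. By $G$-invariance,
$$|\nabla^\ell\chi(x)|\le C(1+\|x\|_z)^Ce^{-2\pi|s|^2}\tag{4}$$
with $C$ independent of $z$. So the term of $\nabla^\ell\theta_\chi$ indexed by $x$ is $O(e^{-2v\|x\|_z^2})$. This gives the limit as $v\to\infty$.

For $v\ge\frac12$ it also bounds the series by a multiple of the $\Gamma$-invariant function $\sum_xe^{-\|x\|_z^2}$. We have $\|x\|_z\ge e^{-c\operatorname{dist}(z,z_0)}\|x\|_{z_0}$ for a constant $c$, so this function is $O(e^{c(p+q)r})$. The same argument works on any compact set of $\tau$, where $\tau$-derivatives only add polynomial factors.

(ii) By (1) and (i), locally uniformly in $z$ and with all $z$-derivatives,
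$$I_\chi(v)=\sum_{x\in L'}a_x\,\chi(\sqrt v\,x)+O(e^{-\varepsilon v}).\tag{5}$$
The $a_x$ are bounded, and $a_x\ne0$ implies $2|s|^2\ge\|x\|_z^2-2M$. So on a compact set $K\subset D$ there is a $\delta>0$ such that
$$|s|^2\ge\delta\|x\|_{z_0}^2$$
for all but finitely many $x$ with $a_x\neq0$. In particular only finitely many of the sets $D_x=\{s=0\}$ making up $|Z(f)|$ meet $K$, so $|Z(f)|$ is closed.

After decreasing $\delta$, the inequality holds for every $x$ with $a_x\ne0$ and $D_x\cap K=\emptyset$. By (4), these $x$ contribute an exponentially decaying amount to (5), with all derivatives. If $K$ avoids $|Z(f)|$, only $x=0$ remains. ∎

## 4. Proof of Theorem A

Since $\xi f$ is a cusp form, Lemmas 1 and 2(i) show that $\Lambda_B(f)$ is smooth and closed. They also show that it has moderate growth, together with all its derivatives.

Let $F$ be smooth of weight $\kappa$ for $\rho$. The 1-form $(f\cdot F)\,d\tau$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, and its derivative is $-\mathsf L(f\cdot F)\,d\mu$. On $\partial\mathcal F_T$ all edges cancel except the top one. Since $\mathsf Lf=v^\kappa\overline{\xi f}$, Stokes' theorem gives
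$$\int_{\mathcal F_T}F\cdot\overline{\xi f}\,v^\kappa d\mu+\int_{\mathcal F_T}f\cdot\mathsf LF\,d\mu=\int_0^1(f\cdot F)(u+iT)\,du .\tag{6}$$

**(a)** Put $\Phi_T(\chi)=\int_{\mathcal F_T}f\cdot\theta_\chi\,v\,d\mu$, which is smooth on all of $X$. Take $F=\theta_\varphi$ in (6). By Lemma 1,
$$\int_{\mathcal F_T}\theta_\varphi\cdot\overline{\xi f}\,v^\kappa d\mu+d\Phi_T(\psi)=I_\varphi(T).\tag{7}$$

In the integral defining $\Phi(f,\chi)$, the region $v\ge1$ contributes $\int_1^TI_\chi(v)v^{-1-t}dv$. Outside $|Z(f)|$, Lemma 2(ii) shows that the limit is $a_0\chi(0)/t$ plus an entire function of $t$. It also shows that
$$\Phi(f,\chi)=\lim_{T\to\infty}\big(\Phi_T(\chi)-a_0\chi(0)\log T\big),\tag{8}$$
locally uniformly with all derivatives.

Now let $T\to\infty$ in (7). Since $\psi(0)=0$ and $I_\varphi(T)\to a_0e_q$, we obtain
$$(\theta_\varphi,\xi f)+d\Phi(f,\psi)=a_0e_q .$$

**(b)** Lemma 1 gives $d^c\Phi_T(\varphi_0)=-\Phi_T(\psi)$, and $d^c$ kills the constant $a_0\log T$. So (8) gives $d^c\Phi(f,\varphi_0)=-\Phi(f,\psi)$. Now apply (a).

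**(c)** Take $F=g\in M_\kappa$ in (6) and let $T\to\infty$. By (1),
$$\{g,f\}=\{g,f\}'+a(0)\cdot c(0).\tag{9}$$

Now let $g=\Lambda_{KM}(\eta)$. By Lemma 2(i), we may differentiate and pass to the limit under $\int_X$. Lemma 1 and Gaffney's theorem give
$$\mathsf Lg=\int_X\eta\wedge d(v\theta_\psi)=\pm\int_Xd(\eta\wedge v\theta_\psi)=0 .$$
As $v\to\infty$, $g$ tends to $\big(\int_X\eta\wedge e_q\big)\mathfrak e_0$. So $g\in M_\kappa$, and this vector is $c(0)$.

Lemma 2(i) also justifies Fubini's theorem on $X\times\mathcal F$. Together with (9), it gives
$$\int_X\eta\wedge\Lambda_B(f)=(g,\xi f)-a_0\int_X\eta\wedge e_q=\{g,f\}-a(0)\cdot c(0)=\{g,f\}' .$$

**(d)** Suppose $\eta=d\eta'$, with both forms rapidly decreasing, for instance compactly supported. Then $\Lambda_{KM}(\eta)=\int_Xd(\eta'\wedge\theta_\varphi)=0$.

If $f\in M_k^!$, then $\Lambda_B(f)=-a_0e_q$. If $f\in M_k^{!!}$, then $\{\,\cdot\,,f\}'=0$ by (9). By (c), $\Lambda_B(f)$ then pairs to zero with every closed compactly supported form. It is therefore exact, by Poincaré duality. ∎

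## 5. The pairings are non-degenerate

The last sentence of [BF, Theorem 6.3] records that the pairings in (d) are non-degenerate. For cohomology this is Poincaré duality. For modular forms it is [BF, Theorem 1.1 and Corollary 3.9], which we now prove directly.

We use a classical kernel, of the kind found in the work of Petersson and Bers. For other constructions of $\xi$-preimages, see [Brg, BCD].

**Theorem B.** *The map $\xi:H_k^+\to S_\kappa$ is surjective. The pairing $\{\,,\}$ on $S_\kappa\times H_k^+/M_k^!$ and the pairing $\{\,,\}'$ on $M_\kappa\times H_k^+/M_k^{!!}$ are non-degenerate.*

*Proof.* Let $\Delta$ be the discriminant function. Choose an integer $N\geq1$ with $w:=k+12N>2$.

*Surjectivity.* Given $g\in S_\kappa$, put $h=\Delta^Nv^\kappa\bar g$. It has weight $w-2$ for $\bar\rho$. The invariant function $v^{w/2-1}|h|$ tends to $0$ at the cusp, so it is bounded. Define
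$$F(\tau)=\frac i{2\pi}\int_{\mathbb H}\mathcal K(\tau,\sigma)h(\sigma)\,d\mu(\sigma),\qquad
\mathcal K(\tau,\sigma)=\frac1{\tau-\sigma}\Big(\frac{\sigma-\bar\sigma}{\tau-\bar\sigma}\Big)^{w-1}.$$
The fraction in parentheses has positive real part, and we take the principal branch. For $(\gamma,\phi)\in\mathrm{Mp}_2(\mathbb R)$,
$$\mathcal K(\gamma\tau,\gamma\sigma)=\phi(\tau)^{2w}\phi(\sigma)^{4-2w}\,\mathcal K(\tau,\sigma).$$

It follows that $v^{w/2}\int|\mathcal K(\tau,\sigma)|(\operatorname{Im}\sigma)^{1-w/2}d\mu(\sigma)$ is independent of $\tau$. At $\tau=i$, in the coordinate $\zeta=(\sigma-i)/(\sigma+i)$, it equals the area integral
$$2\int_{|\zeta|<1}|\zeta|^{-1}(1-|\zeta|^2)^{w/2-2}<\infty .$$
So $F$ converges, has weight $w$ for $\bar\rho$, and is $O(v^{-w/2})$.

In $\tau$, the kernel is holomorphic except for a simple pole of residue $1$ at $\sigma$. Split $h$ into a compactly supported part and a part vanishing near a given point. The second part contributes a holomorphic function near that point. The Cauchy–Pompeiu formula, applied to the first, shows that $F$ is smooth and that $\partial_{\bar\tau}F=\frac i2v^{-2}h$. This means $\mathsf LF=h$. Hence $f=F/\Delta^N$ lies in $H_k^+$ and $\xi f=g$.

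Non-degeneracy of $\{\,,\}$ follows, because the Petersson product is positive definite.

*The second pairing.* Suppose $\{g,f\}'=0$ for all $g\in M_\kappa$. Taking $g=\xi f$ in (9) gives $\xi f=0$. Then (9) gives $f\in M_k^{!!}$.

Suppose instead that $\{g,f\}'=0$ for all $f$. If $g$ is cuspidal, choose $f$ with $\xi f=g$ to get $g=0$. So assume that $c=c(0)\ne0$.

The vector $\bar c$ is fixed by the stabilizer of $\infty$ acting in weight $w$ through $\bar\rho$. Since $w>2$, there is an Eisenstein series $E$ of weight $w$ with constant term $\bar c$. Put $R=c\cdot E/\Delta^N$, which is a Laurent series in $e(\tau)$.

Let $J$ be the modular invariant. Applying (9) to $J^nE/\Delta^N\in M_k^!$ shows that $J^nR\,d\tau$ has zero residue at the cusp for all $n\ge0$. Write $R\,d\tau=P(J)\,dJ$ near the cusp, with $P$ a Laurent series in $1/J$. The vanishing of these residues says that $P$ is a polynomial.

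Thus $c\cdot E=\Delta^NP(J)J'$ is a scalar modular form of weight $12N+2$ with constant term $|c|^2$. So $|c\cdot E(i/t)|\sim|c|^2t^{12N+2}$ as $t\to\infty$. But $|E(i/t)|=O(t^{12N+k})$ and $k<2$, a contradiction. ∎

## 6. A by-product: the current equations

This section is not needed for Theorem A. Identity (7) holds on all of $D$, so we can also take its limit in the sense of currents. This way of producing Green currents goes back to Bismut, Gillet and Soulé; see [GS].

For fixed $x$ with $Q(x)>0$, (3) gives $ds_\mu=\sum_jy_j\omega_{j\mu}+O(|s|)$ locally, with $y\ne0$. So $s_1,\dots,s_q$ are transverse coordinates along $D_x$. Orient $D_x$ so that its orientation, followed by $ds_1\wedge\dots\wedge ds_q$, is that of $D$.

Put $\delta_{Z(f)}=\sum_{Q(x)>0}a_x\delta_{D_x}$. A form $\omega$ defines the current $[\omega](\eta)=\int\eta\wedge\omega$, and $d$ on currents extends $d$ on smooth forms.

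**Corollary C.** *The lifts are locally integrable, and*
$$-d[\Phi(f,\psi)]+\delta_{Z(f)}=[\Lambda_B(f)].$$
*If $q=2$, then also $dd^c[\Phi(f,\varphi_0)]+\delta_{Z(f)}=[\Lambda_B(f)]$.*

The March 2003 version of [BF] prints $+d$ in the first equation. Theorem A(a) forces the minus sign.

*Proof.* Let $K\subset D$ be compact. The proof of Lemma 2(ii) handles all terms of (5), except the finitely many $x\neq 0$ with $a_x\neq0$ and $D_x\cap K\ne\emptyset$. For such an $x$ and $v\ge1$, (2) gives, on $K$,
$$\varphi(\sqrt v\,x)=(2v)^{q/2}e^{-2\pi v|s|^2}ds_1\wedge\dots\wedge ds_q+O\big(v^{(q-1)/2}e^{-\pi v|s|^2}\big),$$
$$\psi(\sqrt v\,x)=O\big(v^{(q-1)/2}e^{-\pi v|s|^2}\big).$$
Since $\int_Ke^{-\pi v|s|^2}=O(v^{-q/2})$, both $O$-terms have $L^1(K)$-norm $O(v^{-1/2})$. Hence $\Phi_T(\psi)=\Phi_1(\psi)+\int_1^TI_\psi(v)\,dv/v$ converges in $L^1(K)$.

The main term of $\varphi(\sqrt v\,x)$ is a Gaussian of mass $1$ concentrating at $s=0$. So $[I_\varphi(T)]\to a_0[e_q]+\delta_{Z(f)}$. Since $d$ is continuous on currents, (7) gives the first equation.

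For $q=2$, the function $\varphi_0(\sqrt v\,x)$ has $L^1(K)$-norm $O(v^{-1})$. So (8) holds in $L^1(K)$ for $\varphi_0$ too, and $d^c[\Phi(f,\varphi_0)]=-[\Phi(f,\psi)]$. ∎

## Appendix: normalizations

**The forms.** At the base point, the coordinates of [BF] are $x_j=y_j$ and $x_{p+\mu}=-s_\mu$. Put $C_l=x_l-\frac1{2\pi}\partial_{x_l}$. The definitions in [BF, §4] are
$$\varphi_{KM}=2^{-q/2}\prod_\mu\Big(\sum_j\omega_{j\mu}C_j\Big)e^{-\pi\|x\|^2},\qquad
\psi_{KM}=\frac{-1}{2(p+q-1)}\sum_{j,\mu}C_{p+\mu}\frac\partial{\partial C_j}\,\iota_{j\mu}\,\varphi_{KM}.$$
Here $\partial/\partial C_j$ acts on the polynomial in the commuting operators $C_l$, and $\iota_{j\mu}$ is the contraction dual to $\omega_{j\mu}$.

The contraction replaces the $\mu$-th factor by $(-1)^{\mu-1}C_j$. By Euler's identity, $\sum_j\frac\partial{\partial C_j}C_j$ acts as $p+q-1$ in degree $q-1$. The operator $C_{p+\mu}$ multiplies the Gaussian by $-2s_\mu$. Conjugation by $e^{2\pi Q}$ turns $\sum_j\omega_{j\mu}C_j$ into $2\beta_\mu$. Together these give (2).

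**The Euler form.** At $x=0$, only the derivative part of $\beta_1$ contributes. Commuting it past $\beta_\nu$ produces $-\frac1{4\pi}\Omega_{1\nu}$, where $\Omega_{\mu\nu}=\sum_j\omega_{j\mu}\wedge\omega_{j\nu}$. This is the row expansion of a Pfaffian. So $\varphi(0)=(-2\pi)^{-q/2}\operatorname{Pf}(\Omega_{\mu\nu})$ for even $q$, and $\varphi(0)=0$ for odd $q$. This is the form $e_q$ of [BF].

**The weights.** The theta transformation law [Bo, Theorem 4.1] follows from Poisson summation. Let $P(y,s)$ be a polynomial, homogeneous of bidegree $(m^+,m^-)$, and let $\triangle$ be the Euclidean Laplacian in $(y,s)$. The law says that
$$v^{q/2+m^-}\sum_{x\in L'}\big(e^{-\triangle/8\pi v}P\big)(y,s)\;e\big(\tfrac12|y|^2\tau-\tfrac12|s|^2\bar\tau\big)\,\mathfrak e_x$$
has weight $\frac{p-q}2+m^+-m^-$ for $\rho$. We have $e^{-\triangle/8\pi v}\,y_j=\big(y_j-\frac1{4\pi v}\partial_{y_j}\big)e^{-\triangle/8\pi v}$. So the coefficients of $\theta_\varphi$, $v\theta_\psi$ and $v^{q/2}\theta_{\varphi_0}$ are such series, of bidegrees $(q,0)$, $(q-1,1)$ and $(0,0)$.

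**The space $M_k^{!!}$.** In [BF] it is defined with the Hermitian product of constant terms. This gives the same space, because $g(\tau)\mapsto\overline{g(-\bar\tau)}$ preserves $M_\kappa$.
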